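\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Facts}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\cf}{\mathrm{cf}}

\begin{document}
\title{Systems of modules and compactly expandable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that some stable theory has a compactly expandable model of cardinality $\cont$ which is not expandable. The same holds in every uncountable cardinal $\kappa$ such that $\mu^{\aleph_0}\leq\kappa$ for all $\mu<\kappa$.
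\end{abstract}

\section{Introduction}

In this paper we construct compactly expandable models that are not expandable, for a stable theory and in every cardinal $\kappa$ such that
\[
\kappa>\aleph_0\quad\text{and}\quad \mu^{\aleph_0}\leq\kappa\ \text{ for all }\mu<\kappa. \tag{$*$}
\]
This condition holds for $\kappa=\cont$. Under the Singular Cardinal Hypothesis (SCH) it holds for all $\kappa\geq\cont$. Our models are modules with a distinguished submodule. Expandability fails for the sentence saying that a new unary predicate is a complement of the submodule.

Both notions of expandability, recalled in Section 3, are due to Casanovas~\cite{Cas95,Cas98}, who asked whether they differ. Casanovas and Shelah~\cite{CS19} proved that they do. For $\kappa=2^{<\kappa}>\aleph_0$ they built a universal theory in the logic of countable cofinality, and from it a compactly expandable dense linear order of cardinality $\kappa$ which is not expandable. We know of no later improvement. Their hypothesis implies $(*)$ and can be much stronger: if $2^{\aleph_n}=\aleph_{n+2}$ for all $n$, it fails for every $\aleph_n$, while $(*)$ holds from $\aleph_2$ to $\aleph_\omega$. A change of theory is unavoidable. Compactly expandable models are universal, and by Kojman and Shelah~\cite[Theorem 3.10]{KS92a} there is no universal linear order in a regular $\kappa$ with $\mu^+<\kappa<2^\mu$ for some $\mu$. This applies to $\kappa=\cont$ when $\cont=\aleph_3<2^{\aleph_1}$.

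In Section 2 we replace the universal theory by a directed system of modules. The system has a stable theory, which is why $(*)$ suffices, and we show that its limit does not split. Several known ideas are involved. The systems come from iterated ultrapowers~\cite[Section 6.5]{CK90}. The argument on supports is a simple form of Shelah's Black Box, which was used for modules in~\cite{CG85} and for compactness of second-order quantifiers in~\cite{MS93}. Lemma~\ref{linear} adapts to infinite spaces the combination of a Balog--Szemer\'edi--Gowers argument with Ruzsa's theorem familiar from linearity testing~\cite{Sam07}.

In Section 3 we deduce the main result, Theorem~\ref{main}, and discuss its sharpness. If SCH holds and $\cf(\cont)=\aleph_1$, it gives all the cardinals in which the two notions differ for any countable theory. So $\cont$ cannot be lowered in ZFC. The cases we leave open are listed in Remark~\ref{open}.

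Theories are first-order, and they may be many-sorted in Section 2. Vector spaces, subspaces and linear maps are over $\mathbb{F}_2$, and $\langle P\rangle$ is the linear span of $P$. We write $5=\{0,\dots,4\}$. Two sets are almost disjoint if their intersection is finite. For purity and positive primitive (pp) formulas see~\cite{Pre88}.

\section{Systems of modules}

Let $R=\mathbb{F}_2\langle f,g\rangle$ be the free algebra on two generators. An $R$-module is just a vector space with two linear operators $f,g$. Let $\tau=\{0,+,f,g,A\}$, where $A$ is a unary predicate.

\begin{defi}
\begin{enumerate}
\item A \emph{pair} is an $R$-module $M$ with a submodule $A$ such that $x\mapsto(fx,gx)$ maps $\Mb=M/A$ onto $\Mb\times\Mb$. We regard it as a $\tau$-structure, and we write $a\equiv b$ for $a-b\in A$.
\item A pair \emph{splits} if $A$ is a direct summand of the $R$-module $M$.
\item A \emph{near splitting} is a linear projection $p:M\to M$ with kernel $A$ such that the ranges of $pf-fp$ and $pg-gp$ lie in a finite subspace $Z$.
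\end{enumerate}
\end{defi}

Pairs form an elementary class, and a pair that splits has a near splitting.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For any $a_0,\dots,a_k$ in a pair there is $z$ such that $fg^nz\equiv a_n$ for all $n\leq k$.
\item If $p$ is a near splitting and $fg^nz\equiv a_n$ for all $n<\omega$, then $\{p(a_n):n<\omega\}$ is contained in a finitely generated submodule.
\item Some pair $M_*$ has no near splitting and is elementarily equivalent to a pair that splits.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1}. By induction take $z'$ for $a_1,\dots,a_k$, and then $z$ with $fz\equiv a_0$ and $gz\equiv z'$.

\emph{2}. Each $p(a_n)=p(fg^nz)$ is in the submodule generated by $p(z)$ and $Z$.

\emph{3}. Let $C=\mathbb{F}_2^{\,\omega}$, with $(fx)(k)=x(2k)$ and $(gx)(k)=x(2k+1)$. Then $(f,g):C\to C^2$ is bijective. Moreover $(fg^nx)(k)=x(2^n(2k+1)-1)$, so every $\omega$-sequence in $C$ has the form $(fg^nx:n<\omega)$. Let $M_*$ be the external direct sum of all countable submodules of $C$, let $\pi:M_*\to C$ be the sum map, and let $A=\ker\pi$. This is a pair with quotient $C$.

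The range of a near splitting $p$ would be uncountable. It would therefore contain a sequence $(a_n:n<\omega)$ not included in any finite subsum. For some $z$ we have $fg^nz\equiv a_n$ for all $n$. Since $p(a_n)=a_n$, this contradicts \emph{2}.

The submodule $A$ is pure. Indeed, let $\overline b$ solve a finite linear system with constant terms in $A$. Take a countable submodule $D\subseteq C$ containing $\pi\overline b$, and let $\iota:D\to M_*$ be the inclusion of that summand. Then $\overline b-\iota\pi\overline b$ is a solution in $A$. In an $\aleph_1$-saturated elementary extension of $M_*$ the submodule $A$ is still pure, and it is pure-injective because $R$ is countable. Hence it is a direct summand.
\end{proof}

From now on $T=\mathrm{Th}(M_*)$, and $\mathbf K$ is the class of models of $T$ without a near splitting. We first show that membership in $\mathbf K$ is witnessed by five linear forms.

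\begin{defi}
Let $M$ be a pair.
\begin{enumerate}
\item On $M^2$ and on $\Mb^2$, the maps $\ell_0,\dots,\ell_4$ send $(x,y)$ respectively to
\[ x,\qquad y,\qquad x+y,\qquad fx+y,\qquad gx+y. \]
\item A set $\Gamma\subseteq M$ is \emph{thin} if for some $n<\omega$ it has at most $n$ elements in each coset of $A$. In this case we put
\[ Y(\Gamma)=\{(b+A,c+A):\ell_i(b,c)\in\Gamma\text{ for all }i<5\}\subseteq\Mb^2. \]
\end{enumerate}
\end{defi}

We need the following theorem of Ruzsa~\cite{Ruz99}. For every $K$ there is $K'$ such that, if $P$ is a finite nonempty subset of a vector space over $\mathbb{F}_2$ and $|P+P|\leq K|P|$, then $|\langle P\rangle|\leq K'|P|$.

\begin{lemma}\label{linear}
If $M\in\mathbf K$, there is an ultrafilter on $\Mb^2$ containing no set $Y(\Gamma)$ with $\Gamma$ thin.
\end{lemma}
\begin{proof}
Thin sets are closed under finite unions, and $Y$ is monotone. So it is enough to assume that $Y(\Gamma)=\Mb^2$, where $\Gamma$ is thin with bound $n$, and to find a near splitting.

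Fix an ultrafilter on the set of finite subspaces $V$ of $\Mb$ containing $\{V:x\in V\}$ for each $x$. For a bounded real function $h$ on $\Mb$, let $\E_xh(x)$ be the limit along this ultrafilter of the average of $h$ on $V$. This functional is linear, positive and translation invariant. The \emph{density} of a subset of $\Mb$ is the mean of its indicator function.

For $\alpha:M\to[0,\infty)$ put $m(\alpha)=\sup_{y\in\Mb}\sum_{c\in y}\alpha(c)$. If $m(\alpha)<\infty$, define $\widetilde\alpha(d)=\E_y\sum_{c\in y}\alpha(c)\alpha(c+d)$. Summing over finitely many $d$ in a coset shows that $m(\widetilde\alpha)\leq m(\alpha)^2$. By translation invariance,
\begin{equation}\label{shift}
\E_y\sum_{c\in y}\alpha(c+d)\,\alpha(c+d')=\widetilde\alpha(d+d').
\end{equation}
Let $\varphi=\widetilde{1_\Gamma}$ and $\chi=\widetilde\varphi$. As $m(\chi)<\infty$, the set $\{d:\chi(d)\geq\varepsilon\}$ is thin for each $\varepsilon>0$.

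Let $\mathcal H$ be the Hilbert space obtained from the bounded real functions on $\Gamma$, with the product $(v,v')=\E_y\sum_{c\in y\cap\Gamma}v(c)v'(c)$, by factoring out null vectors and completing. Obtain $\mathcal H'$ in the same way from the bounded functions on $\Mb$, with the product $\E_zh(z)h'(z)$. For $b\in\Gamma$ let
\[ C(b)=\{c\in\Gamma: b+c,\ fb+c,\ gb+c\in\Gamma\}. \]
Given $x\in\Mb$, the sets $C(b)$ with $b\in x\cap\Gamma$ together meet every coset. Hence we can choose $b_x\in x\cap\Gamma$ such that $v_x=1_{C(b_x)}$ satisfies $(v_x,1)\geq1/n$. Note that $\|v_x\|^2\leq n$. By (\ref{shift}),
\begin{equation}\label{kernel}
0\leq(v_x,v_z)\leq\varphi(rb_x+b_z)\qquad\text{for } r\in\{1,f,g\}.
\end{equation}

\emph{Claim}. There is $X\subseteq\Mb$ of positive density such that $P+P$ is thin, where $P=\{b_x,fb_x,gb_x:x\in X\}$.

\emph{Proof of the Claim}. Define $\Lambda:\mathcal H\to\mathcal H'$ by $(\Lambda v)(z)=(v,v_z)$. For any finite orthonormal family $(w_j)$, Bessel's inequality gives
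\[ \sum_j\|\Lambda w_j\|^2=\E_z\sum_j(w_j,v_z)^2\leq n. \]
So $\Lambda$ is a Hilbert--Schmidt operator, and therefore compact. Let $w\in\mathcal H$ represent the bounded functional $v\mapsto\E_z(v,v_z)$. Since $(1,w)\geq1/n$, we have $w\neq0$ and
\[ \E_x\|\Lambda v_x\|\geq\E_x\E_z(v_x,v_z)=\E_x(v_x,w)=\|w\|^2>0. \]
Thus $\{x:\|\Lambda v_x\|\geq\varepsilon\}$ has positive density for some $\varepsilon>0$. By compactness of $\Lambda$, this set is a finite union of pieces on each of which the vectors $\Lambda v_x$ are within $\varepsilon$ of one another. Let $X$ be a piece of positive density. For $x,x'\in X$ and $r,r'\in\{1,f,g\}$, using (\ref{kernel}) and (\ref{shift}),
\[
\frac{\varepsilon^2}{2}\leq(\Lambda v_x,\Lambda v_{x'})\leq\E_z\,\varphi(rb_x+b_z)\,\varphi(r'b_{x'}+b_z)\leq\chi(rb_x+r'b_{x'}).
\]
The claim follows.

Let $X$ have density $2\rho$, and let $P+P$ be thin with bound $k$. For almost all $V$ the set $P_V=\{b\in P:b+A\in V\}$ meets at least $\rho|V|$ cosets, and $|P_V|\leq|P_V+P_V|\leq k|V|$. By Ruzsa's theorem $|\langle P_V\rangle|\leq k'|V|$, with $k'$ independent of $V$. Hence $|\langle P_V\rangle\cap A|\leq k'/\rho$. Every finite subset of $\langle P\rangle$ is contained in one of these spaces $\langle P_V\rangle$, so $\langle P\rangle\cap A$ is finite.

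Let $H_0=\langle b_x:x\in X\rangle$, and let $H_1$ be a linear complement of $H_0\cap A$ in $H_0$. The image of $H_1$ in $\Mb$ has positive density, and hence finite index. Therefore $H_1$ has finite index in $\langle P\rangle$, and also in some linear complement $H$ of $A$ in $M$. Since $fH_1+gH_1\subseteq\langle P\rangle$, there is a finite subspace $Z$ with $fH+gH\subseteq H+Z$. Let $p$ be the projection onto $H$ along $A$. As $fA\subseteq A$, the map $fp-pf$ equals $(1-p)fp$, and its range lies in $(1-p)Z$. The same holds for $g$, so $p$ is a near splitting.
\end{proof}

Next we prepare the index set of our systems.

\begin{lemma}\label{box}
There are a set $E$ with $|E|\leq\cont$, pairwise almost disjoint countably infinite sets $\eta_e\subseteq\omega_1$ and numbers $i_e<5$, for $e\in E$, with the following property. Let $X\subseteq\omega_1$ be uncountable, let $i<5$, and let $\sigma:X\to\omega_1$ satisfy $\sigma(\nu)>\nu$ for all $\nu\in X$. Then for some $e\in E$:
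\begin{enumerate}
\item $\eta_e\subseteq X$ and $i_e=i$;
\item $\sigma[\eta_e]$ is infinite and almost disjoint from $\eta_{e'}$ for every $e'\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\omega_1$ with a set of real numbers. Call a countable $W\subseteq\omega_1\times\omega_1$ \emph{rich} if its closure in $\mathbb R^2$ contains $\cont$ points $(r,r')$ with $r\neq r'$ and with the sets $\{r,r'\}$ pairwise disjoint. Let $E$ consist of all $e=(W,i)$ with $W$ rich and $i<5$, well ordered in type at most $\cont$.

At stage $e=(W,i)$ choose $(r_e,r'_e)$ in the closure of $W$ so that $r_e\neq r'_e$ and neither number was chosen earlier or is a coordinate of a point of $W$. This is possible because fewer than $\cont$ numbers are excluded. Take a sequence in $W$ converging to $(r_e,r'_e)$. Let $\eta_e$ and $\eta'_e$ be its sets of first and second coordinates, and let $i_e=i$. All the sets $\eta_e,\eta'_e$ are infinite. They are pairwise almost disjoint, being ranges of sequences with different limits.

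It remains to find a rich subset of the graph $G$ of a given $\sigma$. Passing to an uncountable subset of $X$, we may assume that the sets $\{\nu,\sigma(\nu)\}$ are pairwise disjoint and that $G$ has no isolated points. Then every open set meeting $G$ contains two points of $G$ with four different coordinates. So there is a nested binary tree of closed rectangles whose interiors meet $G$, such that the $2^{n+1}$ intervals giving the rectangles of level $n$ are pairwise disjoint and have length at most $2^{-n}$. The limits of its branches show that any countable dense subset of $G$ is rich.
\end{proof}

Let $J=\omega_1\times[0,1)$ with the lexicographic order, and identify $\nu<\omega_1$ with $(\nu,0)$. For $e\in E$ choose $\delta_e<\omega_1$ with $\eta_e\subseteq\delta_e$, and choose pairwise disjoint countable dense sets $Q_e\subseteq(0,1)$. Put
\[ L_e=\bigl(\eta_e\cup(\delta_e\times Q_e)\bigr)\times\{i_e\}\subseteq J\times5. \]
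The points of $\delta_e\times Q_e$ are added in order to obtain stability in Lemma~\ref{stable}.

\begin{defi}
\begin{enumerate}
\item $\F$ is the family of all $F\subseteq J\times5$ for which there is a finite set $a(F)\subseteq E$ such that $F\mathbin{\triangle}\bigcup_{e\in a(F)}L_e$ is a finite subset of $\omega_1\times5$.
\item A \emph{node} of $F$ is a point $t\in J$ such that $(t,i)\in F$ for some $i$. We write $F<\nu$ if all nodes of $F$ are below $\nu$.
\item $F|G=\{(t,i)\in F: t\text{ is a node of }G\}$.
\end{enumerate}
\end{defi}

The set $a(F)$ is determined by $F$. The family $\F$ consists of at most $\cont$ countable sets and is closed under finite unions. If $F,G\in\F$, then $F|G\in\F$ and $a(F|G)=a(F)\cap a(G)$.

Let $M\in\mathbf K$ and let $U$ be an ultrafilter as in Lemma~\ref{linear}. Consider sequences $\xi=(\xi_t:t\in J)$ of elements of $\Mb^2$. A condition on $\xi_{t_1},\dots,\xi_{t_k}$, where $t_1<\dots<t_k$, holds \emph{almost everywhere} if it holds with the prefix
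\[ (\text{for $U$-almost all }\xi_{t_1})\cdots(\text{for $U$-almost all }\xi_{t_k}). \]
An \emph{$F$-function} is a function of the form
\[ \xi\mapsto h\bigl(\ell_{i_1}(\xi_{t_1}),\dots,\ell_{i_k}(\xi_{t_k})\bigr), \]
where $(t_1,i_1),\dots,(t_k,i_k)$ are any members of $F$ and $h:\Mb^k\to M$ is arbitrary. Let $M(F)$ be the $\tau$-structure of $F$-functions modulo equality almost everywhere. For an expansion $M'$ of $M$ we get in the same way an expansion $M'(F)$ of $M(F)$. The $F$-functions are closed under all operations on $M$, so \L o\'s's theorem holds. Hence $M'\preceq M'(F)\preceq M'(G)$ for $F\subseteq G$.

Fix a representative for each coset of $A$. For $\nu<\omega_1$ and $i<5$, let $u_{\nu,i}\in M(\{(\nu,i)\})$ be the class of the function that sends $\xi$ to the representative of $\ell_i(\xi_\nu)$.

\begin{defi}
The \emph{system} $\mathcal S(M,U)$ is the many-sorted structure formed by the $\tau$-structures $M(F)$ for $F\in\F$, the inclusion maps for $F\subseteq G$, and the constants $u_{\nu,i}$. We denote by $\Theta$ the set of sentences true in all these systems.
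\end{defi}

In a model $\N$ of $\Theta$ the sorts $N(F)$ form a directed system of models of $T$ with elementary maps. We treat the maps as inclusions, and call $N=\bigcup_{F\in\F}N(F)$ the \emph{limit} of $\N$. It is a model of $T$.

\begin{lemma}\label{system}
Let $\N\models\Theta$, $F,G\in\F$ and $\nu<\omega_1$.
\begin{enumerate}
\item $u_{\nu,i}\equiv\ell_i(u_{\nu,0},u_{\nu,1})$ for all $i<5$.
\item $N(F)\cap N(G)\subseteq N(F|G)$.
\item If $F<\nu$, there are no $b\equiv u_{\nu,0}$ and $c\equiv u_{\nu,1}$ such that $\ell_i(b,c)\in N(F\cup\{(\nu,i)\})$ for all $i<5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each assertion is first-order (in \emph{3}, the cases $i=0,1$ fix the sorts of $b$ and $c$). So we may work in $\mathcal S(M,U)$, where \emph{1} is clear.

\emph{2}. Let an $F$-function $h$ agree almost everywhere with a $G$-function $h'$. Suppose $h$ uses a coordinate $\xi_t$, where $t$ is not a node of $G$. Write the coordinates used by $h$ or $h'$ as $(\xi^-,\xi_t,\xi^+)$, in increasing order of their indices. For each $\xi^-$ consider the map sending $\xi_t$ to the class of $h(\xi^-,\xi_t,\cdot)$ modulo equality for almost all $\xi^+$. Since $h'$ does not use $\xi_t$, for almost all $\xi^-$ this map is constant on a member of $U$. Let $\zeta(\xi^-)$ be a point where it takes that constant value, or a fixed point of $\Mb^2$ if there is no such value. We choose $\zeta(\xi^-)$ depending only on the map. Then $\zeta$ depends only on those values $\ell_i(\xi_s)$, $s<t$, that $h$ uses. So $h(\xi^-,\zeta(\xi^-),\xi^+)$ is an $F$-function, it agrees with $h$ almost everywhere, and it does not use $\xi_t$. Finitely many such steps give an $(F|G)$-function.

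\emph{3}. Suppose $b,c$ exist, and represent each $\ell_i(b,c)$ by an $(F\cup\{(\nu,i)\})$-function. Among the coordinates involved, $\xi_\nu$ is quantified last. Fixing suitable values of the others, we obtain $h_0,\dots,h_4:\Mb\to M$ such that for $U$-almost all $(x,y)$,
\[ h_0(x)\in x,\quad h_1(y)\in y,\quad \ell_i(h_0(x),h_1(y))=h_i(\ell_i(x,y))\ \text{ for all }i<5. \]
The set $\Gamma=\{h_i(z):i<5,\ z\in\Mb,\ h_i(z)\in z\}$ is thin, and all these $(x,y)$ belong to $Y(\Gamma)$. This contradicts the choice of $U$.
\end{proof}

\begin{lemma}\label{stable}
Over a model of $\Theta$ of cardinality $\lambda$ there are at most $\lambda^{\aleph_0}$ complete $1$-types.
\end{lemma}
\begin{proof}
The constants do not affect types over a model, so we ignore them. Any finitely many sorts, with their subgroups $A$ and their maps, can be viewed as a single module. By the Baur--Monk theorem~\cite[Chapter 2]{Pre88}, in a given model every formula is equivalent to a boolean combination of pp formulas. A consistent pp formula with parameters defines a coset of a subgroup that is pp-definable without parameters. Hence a type is determined by selecting at most one coset of each such subgroup. There are at most $\cont$ sorts, so it suffices to show that each sort $F_0$ has only countably many pp formulas in one variable, up to equivalence in $\Theta$.

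Such a formula has the form $\psi_{\overline F}(x_0)=\exists x_1\dots\exists x_k\,\theta$. Here $\overline F=(F_1,\dots,F_k)$, the variable $x_j$ has sort $F_j$, and $\theta$ is a conjunction of atomic $\tau$-formulas, evaluated in any large enough sort. Fix $F_0$, $k$, $\theta$ and an ordinal $\delta<\omega_1$ with $F_0<\delta$.

Given $\overline F$, the \emph{pattern} of $t\in J$ is $\{(i,j):j\leq k,\ (t,i)\in F_j\}$. Let $a=\bigcup_{j\leq k}a(F_j)$. Choose a finite $s\subseteq\omega_1$ containing $0$, $\delta$, the ordinals $\delta_e$ for $e\in a$, the points of $\eta_e\cap\eta_{e'}$ for distinct $e,e'\in a$, and the nodes of all the sets $F_j\mathbin{\triangle}\bigcup_{e\in a(F_j)}L_e$. A point $t\notin s$ is a node of $L_e$ for at most one $e\in a$. Its pattern is $\{i_e\}\times\{j:e\in a(F_j)\}$ if there is such an $e$, and is empty otherwise.

The set $s$ cuts $J$ into finitely many open intervals. If one of them contains a node of $L_e$, with $e\in a$, then it lies below $\delta_e$ and the nodes of $L_e$ are dense in it. The empty pattern is also dense, since the $F_j$ are countable. So every pattern occurring in one of these intervals occurs densely in it. We attach to $\overline F$ the following data, for which there are only countably many possibilities:
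\begin{itemize}
\item the set $s\cap\delta$ and the sets $a(F_j)\cap a(F_0)$ for $j\leq k$;
\item the sequence of patterns of the points of $s$;
\item the sequence of sets of patterns occurring in the successive intervals.
\end{itemize}

Suppose $\overline F$ and $\overline F'$ have the same data. Each node of $F_0$ then has the same pattern for both, and the same position relative to $s$ and to $s'$. By density, for each finite $w\subseteq J$ there is an increasing map $\iota:w\to J$, fixing the nodes of $F_0$ in $w$, such that the $\overline F'$-pattern of $\iota(t)$ is the $\overline F$-pattern of $t$.

Now let $x_1,\dots,x_k$ witness $\psi_{\overline F}(x_0)$ in some $\mathcal S(M,U)$. Represent each $x_j$, $j\leq k$, by an $F_j$-function, and let $w$ be the set of nodes used. Replacing each $\xi_t$ by $\xi_{\iota(t)}$ leaves $x_0$ unchanged, turns the $F_j$-functions into $F'_j$-functions, and preserves truth almost everywhere. Hence $\psi_{\overline F'}(x_0)$ holds. By symmetry the two formulas are equivalent in $\Theta$.
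\end{proof}

The next proof is the usual uniqueness argument for special and limit models.

\begin{lemma}\label{unique}
Assume $(*)$ and let $S$ be a completion of $\Theta$. Then $S$ has a model $\N$ of cardinality $\kappa$ which can be expanded to a model of any consistent $S'\supseteq S$ having the same sorts and at most $\kappa$ symbols.
\end{lemma}
\begin{proof}
If $\cf(\kappa)>\aleph_0$, then $(*)$ gives $\kappa^{\aleph_0}=\kappa$. So, whatever its cofinality, $\kappa$ is the supremum of a nondecreasing sequence of infinite cardinals $\kappa_n=\kappa_n^{\aleph_0}$. Call an elementary chain $(\N_n:n<\omega)$ of models of $S$ \emph{good} if $|\N_n|=\kappa_n$ and each elementary extension of $\N_n$ of cardinality at most $\kappa_{n+1}$ embeds elementarily in $\N_{n+1}$ over $\N_n$.

Two good chains $(\N_n)$ and $(\N'_n)$ have isomorphic unions. Since $S$ is complete, there is an elementary embedding $h_0:\N_0\to\N'_1$. Given $h_n:\N_n\to\N'_{n+1}$, extend its inverse to an elementary embedding $\N'_{n+1}\to\N_{n+1}$, and extend the inverse of that map to $h_{n+1}:\N_{n+1}\to\N'_{n+2}$. Then $\bigcup_nh_n$ is an isomorphism.

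It remains to see that each $S'$ has a model whose reduct is the union of a good chain. We may take $S'$ complete. Write its vocabulary as an increasing union of vocabularies $\tau_n$, where $|\tau_n|\leq\kappa_n$ and $\tau_0$ includes the vocabulary of $S$. Start with a model $\mathcal B_0$ of $S'\restriction\tau_0$ of cardinality $\kappa_0$. Given $\mathcal B_n$, let $\lambda=\kappa_{n+1}$. By compactness there is a model $\mathcal A_0$ of $S'\restriction\tau_{n+1}$ of cardinality $\lambda$ whose $\tau_n$-reduct is an elementary extension of $\mathcal B_n$. By Lemma~\ref{stable} it starts a continuous elementary chain $(\mathcal A_\alpha:\alpha\leq\lambda)$ of models of cardinality $\lambda$, in which $\mathcal A_{\alpha+1}$ realizes all $1$-types over $\mathcal A_\alpha$ in the vocabulary of $S$. Put $\mathcal B_{n+1}=\mathcal A_\lambda$.

The union of the $\mathcal B_n$ is a model of $S'$. Their reducts form a good chain: to embed an extension of cardinality at most $\lambda$, enumerate it and send its $\alpha$-th element into $\mathcal A_{\alpha+1}$.
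\end{proof}

\begin{theorem}\label{limit}
Assume $(*)$ and let $M_n\in\mathbf K$ for $n<\omega$. There is $N\in\mathbf K$ of cardinality $\kappa$ with the following property. Let $\Sigma$ be a set of sentences in a vocabulary $\tau'\supseteq\tau$ of cardinality at most $\kappa$. If each finite subset of $\Sigma$ holds in some expansion of $M_n$ for all large enough $n$, then $\Sigma$ holds in some expansion of $N$.
\end{theorem}
\begin{proof}
Choose $U_n$ for $M_n$ by Lemma~\ref{linear}. Let $S$ be the theory of a nonprincipal ultraproduct of the systems $\mathcal S(M_n,U_n)$. Take $\N$ as in Lemma~\ref{unique}, and let $N$ be its limit.

Given $\Sigma$, add a copy of $\tau'\smallsetminus\tau$ to every sort. Let $S'$ consist of $S$ and the sentences saying that all sorts satisfy $\Sigma$ and that all inclusions are $\tau'$-elementary. A finite part of $S'$ is satisfied by the structures $M'_n(F)$, for a suitable $n$ and a suitable expansion $M'_n$ of $M_n$. Hence $\N$ expands to a model of $S'$, and so $N$ expands to a model of $\Sigma$. Applying this to $\kappa$ distinct constants shows that $|N|=\kappa$.

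Suppose now that $p$ is a near splitting of $N$, with finite subspace $Z$. Let $e\in E$ and enumerate $\eta_e$ as $(\nu_n:n<\omega)$. By item \emph{1} of Lemma~\ref{basic}, the conditions $fg^nz\equiv u_{\nu_n,i_e}$ on a new constant $z$ of sort $L_e$ are consistent with $S$. They are therefore realized in $\N$. By item \emph{2} of that lemma there is $G_e\in\F$ such that
\[ p(u_{\nu,i_e})\in N(G_e)\quad\text{for all }\nu\in\eta_e. \]

\emph{Claim}. Let $i<5$. For all but countably many $\nu<\omega_1$ there is $F\in\F$ such that $F<\nu$ and $p(u_{\nu,i})\in N(F\cup\{(\nu,i)\})$.

\emph{Proof of the Claim}. Write $y_\nu=p(u_{\nu,i})$. Choose $F_\nu\in\F$ with $y_\nu\in N(F_\nu)$, minimizing first $|a(F_\nu)|$ and then the cardinality of the set of nodes of $F_\nu$ above $\nu$. If $i_e=i$ and $\nu\in\eta_e$, then $y_\nu\in N(F_\nu|G_e)$ by Lemma~\ref{system}. For such $e$ and $\nu$, minimality gives:
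\begin{enumerate}
\item[(a)] $a(F_\nu)\subseteq a(G_e)$;
\item[(b)] if $F_\nu$ has only finitely many nodes above $\nu$, they are all nodes of $G_e$.
\end{enumerate}
If the claim is false, there is an uncountable set $X$ of counterexamples $\nu$, all falling under the same one of the following cases.

\emph{Case 1}. Some $e_\nu\in a(F_\nu)$ has $\delta_{e_\nu}>\nu$. The map $\nu\mapsto e_\nu$ is countable-to-one, so we may assume that it is injective on $X$. By Lemma~\ref{box} there is $e$ with $\eta_e\subseteq X$ and $i_e=i$. Then (a) makes $a(G_e)$ infinite, which is impossible.

\emph{Case 2}. Case 1 fails, and $F_\nu$ has a node $\sigma(\nu)>\nu$. Now $F_\nu$ has only finitely many nodes above $\nu$, and they lie in $\omega_1$. Take $e$ for $X,i,\sigma$ as in Lemma~\ref{box}. By (b), the infinite set $\sigma[\eta_e]$ consists of nodes of $G_e$. It is thus covered by a finite set and finitely many sets $\eta_{e'}$, contrary to the choice of $e$.

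\emph{Case 3}. $F_\nu$ has no node above $\nu$. Take $e$ with $\eta_e\subseteq X$ and $i_e=i$. Since $\eta_e$ is almost disjoint from the other $\eta_{e'}$, some $\nu\in\eta_e$ satisfies $G_e\cap(\{\nu\}\times5)\subseteq\{(\nu,i)\}$. By Lemma~\ref{system}, $y_\nu\in N(G_e|F_\nu)$. The set $F=(G_e|F_\nu)\smallsetminus\{(\nu,i)\}$ shows that $\nu$ is not a counterexample. The claim follows.

Take $F_*\in\F$ with $Z\subseteq N(F_*)$, and take $\nu$ such that $F_*<\nu$ and the conclusion of the claim holds for all $i<5$. Let $F<\nu$ be the union of $F_*$ and the five sets given by the claim. Put $b=p(u_{\nu,0})$ and $c=p(u_{\nu,1})$. Then $b\equiv u_{\nu,0}$, $c\equiv u_{\nu,1}$, and for each $i<5$,
\[ \ell_i(b,c)\in p(\ell_i(u_{\nu,0},u_{\nu,1}))+Z=p(u_{\nu,i})+Z\subseteq N(F\cup\{(\nu,i)\}). \]
This contradicts item \emph{3} of Lemma~\ref{system}. Hence $N\in\mathbf K$.
\end{proof}

\section{Compact expandability and stability}

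All models in this section are one-sorted and have countable vocabularies.

\begin{defi}
Let $M$ be a model of infinite cardinality $\kappa$. Let $\Sigma$ range over the sets of sentences in vocabularies of cardinality at most $\kappa$ extending that of $M$.
\begin{enumerate}
\item $\Sigma$ is \emph{satisfiable in $M$} if it holds in some expansion of $M$. It is \emph{finitely satisfiable in $M$} if each of its finite subsets is satisfiable in $M$.
\item $M$ is \emph{expandable} if every $\Sigma$ consistent with $\mathrm{Th}(M)$ is satisfiable in $M$.
\item $M$ is \emph{compactly expandable} if every $\Sigma$ finitely satisfiable in $M$ is satisfiable in $M$.
\end{enumerate}
\end{defi}

The first three items below are from~\cite{Cas95} (see also~\cite[Section 3]{CS19}), and the last is from~\cite{KS92b}. Universality refers to elementary embeddings.

\begin{fact}\label{facts}
\begin{enumerate}
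\item Every saturated model is expandable.
\item A compactly expandable model is universal, and it is saturated if it is countable.
\item For superstable theories without the finite cover property, compact expandability implies saturation in cardinalities $\geq\cont$.
\item A countable stable unsuperstable theory has no universal model in a regular cardinal $\kappa$ such that $\cont<\mu^+<\kappa<\mu^{\aleph_0}$ for some $\mu$.
\end{enumerate}
\end{fact}

The theory $T$ of Section 2 is stable, by the Baur--Monk theorem. It is not superstable, since in the chain of definable subgroups $\{x:fg^kx\in A\text{ for all }k<n\}$ each has infinite index in the preceding one. In the next proof, the maximal set $\Phi$ plays the role that an existentially closed theory has in~\cite{CS19}.

\begin{theorem}\label{main}
Let $\kappa$ be uncountable, with $\mu^{\aleph_0}\leq\kappa$ for all $\mu<\kappa$. Then the stable theory $T$ has a model $N$ of cardinality $\kappa$ such that
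\begin{enumerate}
\item $N$ is compactly expandable, and
\item some sentence with one new unary predicate is consistent with $T$ and is not satisfiable in $N$. In particular, $N$ is not expandable.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\mathbf K$ is nonempty by Lemma~\ref{basic}. Let $\Phi$ be a maximal set of existential second-order $\tau$-sentences such that each finite subset of $\Phi$ holds in some member of $\mathbf K$. Enumerate $\Phi$ as $(\phi_n:n<\omega)$, and choose $M_n\in\mathbf K$ satisfying $\phi_0,\dots,\phi_n$. Let $N$ be given by Theorem~\ref{limit}. Then $N$ satisfies every $\phi_n$. As $N\in\mathbf K$ and $\Phi$ is maximal, $\Phi$ contains every existential second-order sentence true in $N$.

\emph{1}. Let $\Sigma$, with at most $\kappa$ symbols, be finitely satisfiable in $N$. For a finite $\Sigma_0\subseteq\Sigma$, the sentence asserting that $\Sigma_0$ holds in some expansion belongs to $\Phi$. So $\Sigma_0$ is satisfiable in $M_n$ for all large $n$. By Theorem~\ref{limit}, $\Sigma$ is satisfiable in $N$.

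\emph{2}. Consider the sentence saying that the new predicate is a submodule complementary to $A$. It is consistent with $T$ by Lemma~\ref{basic}. It is not satisfiable in $N$, because $N\in\mathbf K$.
\end{proof}

\begin{cor}\label{cardinals}
There are compactly expandable models of $T$ which are not expandable in every infinite $\kappa=\kappa^{\aleph_0}$, in particular in $\cont$, and in every $\kappa=2^{<\kappa}>\aleph_0$. Under SCH they exist in every $\kappa\geq\cont$.
\end{cor}
\begin{proof}
All these cardinals satisfy $(*)$. For the last assertion, recall that SCH implies $\mu^{\aleph_0}\leq\mu^++\cont$ for every $\mu$.
\end{proof}

We turn to cardinals below the continuum. The next proof combines a counting argument of Kojman and Shelah~\cite[Section 2]{KS92a} with a device for producing long indiscernible sets in expansions, in the style of~\cite[VI.5]{She90}.

\begin{prop}\label{below}
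If $\cf(\cont)\leq\kappa<\cont$, every compactly expandable model $M$ of cardinality $\kappa$ is saturated, and hence expandable.
\end{prop}
\begin{proof}
We first check that $\mathrm{Th}(M)$ is $\aleph_0$-stable. Otherwise it has a countable model $M_0$ with $\cont$ complete $1$-types. There are at most $\kappa^{\aleph_0}=\cont$ elementary embeddings of $M_0$ in $M$. Divide them into $\cf(\cont)$ sets $B_\alpha$ of cardinality less than $\cont$. Since $|B_\alpha|\cdot\kappa<\cont$, there is a type $q_\alpha$ over $M_0$ whose image under each member of $B_\alpha$ is omitted in $M$. An elementary extension of $M_0$ of cardinality $\kappa$ realizing all the $q_\alpha$ cannot be embedded in $M$. This contradicts universality.

Let $B\subseteq M$ with $|B|<\kappa$, and let $q$ be a nonalgebraic $1$-type over $B$. Extend it to a nonalgebraic complete type $q'$ over $M$. Choose a finite tuple $\overline a$ in $M$ such that $q'$ does not fork over $\overline a$ and $q'\restriction\overline a$ is stationary. List as $(\chi_j:j<\omega)$ the formulas $\chi(\overline y,x_1,\dots,x_k)$ that hold of $\overline a$ and distinct members of a Morley sequence of $q'\restriction\overline a$. For $\overline x=(x_s:s\in2^n)$, let $\theta_n(\overline y,\overline x)$ be the conjunction of all $\chi_j(\overline y,x_{s_1},\dots,x_{s_k})$ with $j<n$ and $s_1,\dots,s_k$ distinct.

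Fix $D\subseteq2^\omega$ of cardinality $\kappa$, and take new function symbols $h_r$ for $r\in D$. Let $\Sigma$ consist of the sentences
\[ \forall\overline y\,\bigl(\exists\overline x\,\theta_n(\overline y,\overline x)\rightarrow\chi_j(\overline y,h_{r_1}(\overline y),\dots,h_{r_k}(\overline y))\bigr), \]
where $j<n$ and $r_1\restriction n,\dots,r_k\restriction n$ are distinct. For each $m$, the sentences with $n\leq m$ are satisfiable in $M$. Indeed, for each $\overline y$ take the largest $n\leq m$ such that $\theta_n(\overline y,\overline x)$ has a solution, choose one, and put $h_r(\overline y)=x_{r\restriction n}$. By compact expandability, $\Sigma$ holds in an expansion of $M$. There $(h_r(\overline a):r\in D)$ is a Morley sequence of $q'\restriction\overline a$ with $\kappa$ members. At most $|B|+\aleph_0<\kappa$ of them fork with $B$ over $\overline a$, and the others realize $q$.
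\end{proof}

\begin{cor}
\begin{enumerate}
\item Assume SCH and $\cf(\cont)=\aleph_1$. There is a compactly expandable model of cardinality $\kappa$ which is not expandable if and only if $\kappa\geq\cont$.
\item Let $\kappa$ be regular and not the successor of a singular cardinal of cofinality $\aleph_0$. Then $T$ has a compactly expandable model of cardinality $\kappa$ which is not expandable if and only if $\kappa^{\aleph_0}=\kappa$.
\end{enumerate}
\end{cor}
\begin{proof}
\emph{1}. Use Corollary~\ref{cardinals}, Proposition~\ref{below} and, for $\kappa=\aleph_0$, Facts~\ref{facts}.

\emph{2}. One direction is in Corollary~\ref{cardinals}. Suppose $\kappa^{\aleph_0}>\kappa$. We show that $T$ has no universal model of cardinality $\kappa$. The formulas $A(fg^nx)$ and their negations give $\cont$ types without parameters, so we may assume $\kappa\geq\cont$. The least $\mu$ with $\mu^{\aleph_0}>\kappa$ then has cofinality $\aleph_0$ and satisfies $\cont<\mu<\kappa$. Hence $\mu^+<\kappa$, and item \emph{4} of Facts~\ref{facts} applies.
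\end{proof}

The hypotheses of item \emph{1} hold, with $\cont=\aleph_{\omega_1}$, after adding $\aleph_{\omega_1}$ Cohen reals to a model of GCH. So the existence of an example of cardinality $\aleph_1$ is independent of ZFC.

By Theorem~\ref{main}, instability is not necessary for the two notions to differ. The first-order version of the existentially closed theories of~\cite{CS19} shows that it is not sufficient either.

\begin{remark}
Every countable complete theory $T_0$ extends, in a larger countable vocabulary, to a complete theory whose compactly expandable models are all expandable.
\end{remark}
\begin{proof}
Given $T_n$, add witnesses, with fresh symbols, for all existential second-order sentences in its vocabulary that are consistent with it. The result is consistent by Robinson's joint consistency theorem. Let $T_{n+1}$ be a completion. Any set of sentences consistent with $\bigcup_nT_n$ is finitely satisfiable in every model of $\bigcup_nT_n$.
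\end{proof}

\begin{remark}\label{open}
We have not decided whether a superstable theory can have a compactly expandable model which is not expandable. For arbitrary countable theories two ranges of cardinals also remain open: the uncountable $\kappa<\cf(\cont)$, and the $\kappa>\cont$ that fail $(*)$. The latter exist only if SCH fails.
\end{remark}

\end{document}
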